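# Single-Observable Tests of Initial System–Environment Correlations: Unknown Interactions, Arbitrary Environments, and Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Initial system–environment correlations can be certified from one system observable when its signal leaves the envelope allowed to factorized states. The known envelope requires a fully specified model and gives a one-sided test. We address both restrictions.

For a qubit, we derive the exact factorized envelope over all environments and all Hamiltonians that obey a single bound on the spin-flip rate. When the calibrated state is diagonal in the measurement basis, it coincides with the two-qubit exchange envelope up to the first full swap. A violation also gives the best possible lower bound on the weight of the initial correlations. The envelope extends to a dissipative bosonic bath in an unknown state.

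For known time-independent Hamiltonians, we prove a sharp threshold. One observable can detect *every* correlated state if and only if the environment dimension does not exceed the system dimension, and then almost every Hamiltonian works. One system pulse removes this restriction, in particular for almost every central-spin Hamiltonian with any finite number of bath spins.

## I. Introduction

A quantum system is usually prepared while in contact with its surroundings, so the two may be correlated before an experiment begins. The reduced evolution then need not be completely positive [1]. Since the environment can rarely be measured, one must ask:

> *What do data from the system reveal about its initial correlations with the environment?*

One group of methods needs no dynamical model but compares several preparations [2–4]. Another uses the instantaneous rate of change of the purity or entropy [5–7], which requires a time derivative of the reconstructed state.

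A third group assumes that the joint dynamics are known and tests whether any product state explains the data [8,9]. Sargolzahi [10] showed that each correlated state is revealed by some unitary, chosen for that state. He also showed that particular interacting Hamiltonians hide some correlations at all times.

Abu-Nada, Ceballos, and Wu [11] reduced the measurement to the single signal $z(t)=\langle\sigma_z^S\rangle(t)$. They took a one-qubit environment and $H_{\rm ex}=J\vec\sigma_S\cdot\vec\sigma_E$. For a calibrated Bloch vector $\vec s$, they found that product states fill the interval with endpoints

$$
c^2s_z\pm|d|\sqrt{d^2+c^2s_\perp^2},\tag{1}
$$

where $c=\cos2Jt$, $d=\sin2Jt$, and $s_\perp^2=s_x^2+s_y^2$. They left open uncertain interactions, dissipative baths, the detection efficiency, and witnesses that miss fewer states. These problems lead to a more specific question:

> *How little must be known about the interaction for one observable to certify correlations, and when does one observable detect all of them?*

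Our contributions are as follows.

1. We replace the model by one number, a bound on the spin-flip rate, and find the exact envelope for every calibration and every correlation weight (Corollary 3, Theorem 4). For $s_\perp=0$ the factorized envelope equals Eq. (1) up to the first full swap, and it detects almost every state (Corollary 5).
2. For known Hamiltonians, we determine exactly the dimensions in which a single-observable test can be two-sided (Theorem 8).
3. We show that one pulse makes the test two-sided for every finite environment under a generic condition, and we prove that condition for central-spin models (Lemma 7, Theorem 9).
4. We extend the envelope to the dissipative spin–boson model (Proposition 10).

The first result is a speed limit for product states. Basilewitsch *et al.* [12] found, in a specified model, that initial correlations can accelerate qubit reset beyond such a limit without entanglement. Here the limit is optimized over all models.

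The second and third results draw on dynamical tomography. A single observable under a fixed unitary evolution is known to be informationally incomplete [13], because of operators diagonal in the energy basis [14]. Random local driving of a controllable system restores completeness [15]. Peruzzo, Grigoletto, and Ticozzi [16] give counting bounds and generic feasibility results for state reconstruction, including bipartite systems measured on both sides. Our positive results monitor one observable on one side. Our impossibility result holds even for the weaker task of deciding whether the state is a product.

Sections II and III give the protocol and definitions. Sections IV and V derive the envelope and the witness, and Sec. VI treats two-sided tests. Examples, the infinite bath, and performance follow in Secs. VII–IX.

## II. Procedure

### Experimental protocol (Steps 1–3)

The laboratory steps are those of Ref. [11].

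**Step 1: Calibration.** Determine the initial reduced state $\rho_S$ once.

**Step 2: Evolution.** Repeat the same joint preparation and wait for a time $t$. Only Theorem 9(b) adds a pulse during this wait.

**Step 3: Readout.** Measure one fixed system observable and average the outcomes to obtain $z(t)$.

### Theoretical analysis (Steps 4–5)

**Step 4: Null hypothesis.** Suppose that the initial state is $\rho_S\otimes\rho_E$ for some $\rho_E$. The Hamiltonian is either restricted only by a rate bound (Secs. IV and V) or known (Sec. VI).

**Step 5: Decision.** Reject the hypothesis if no admissible choice reproduces the signal.

## III. Model and Definitions

Until Sec. VI the system is a qubit, with $\sigma_z|0\rangle=|0\rangle$ and $\rho_S=\frac12(\mathbb I+\vec s\cdot\vec\sigma)$. A pure marginal forces a product state, so we take $|\vec s|<1$. The environment is any separable Hilbert space.

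Write the Hamiltonian as

$$
H(t)=H_\parallel(t)+|0\rangle\langle1|\otimes B(t)+|1\rangle\langle0|\otimes B^\dagger(t).\tag{2}
$$

Here $H_\parallel$ generates a strongly continuous propagator that commutes with $\sigma_z^S$. It contains the qubit splitting, the environment Hamiltonian, and all dephasing couplings. It may be unknown and unbounded.

The operator $B(t)$ is bounded and piecewise continuous. We call the evolution up to time $t$ *$\theta$-admissible* if

$$
\int_0^t\|B(t')\|\,dt'\le\theta .\tag{3}
$$

A rate bound $\|B\|\le g$ gives $\theta=gt$. We take $0<\theta<\pi/2$ and write

$$
c=\cos\theta,\qquad d=\sin\theta,\qquad [x]_+=\max\{x,0\}.
$$

For $H_{\rm ex}$ with $J>0$ one has $B=2J|1\rangle\langle0|$ and $\theta=2Jt$, in agreement with the notation of Eq. (1).

By analogy with the best separable approximation [17], define the *correlation weight*

$$
\mathcal W(\rho_{SE})=\inf\{w\in[0,1]:\ \rho_{SE}=(1-w)\,\rho_S\otimes\eta_E+w\,\chi_{SE}\},\tag{4}
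$$

where $\eta_E$ and $\chi_{SE}$ are states. It vanishes exactly on product states and cannot increase under local channels.

We write $\mathcal S(\rho_S)$ for the set of joint states with marginal $\rho_S$. In finite dimensions, "almost every" refers to Lebesgue measure on this set or on the stated family of Hamiltonians.

## IV. Rate-Limited Dynamics and Envelope

We first bound the signal of an arbitrary state by an argument of Mandelstam–Tamm type [18].

**Proposition 1.** *Let $\alpha=\arccos s_z$, with $|\vec s|=1$ also allowed. Every state in $\mathcal S(\rho_S)$ and every $\theta$-admissible evolution satisfy $\zeta_-\le z(t)\le\zeta_+$, where*

$$
\zeta_+=\cos\big([\alpha-2\theta]_+\big),\qquad
\zeta_-=\cos\big(\min\{\alpha+2\theta,\pi\}\big).\tag{5}
$$

*Each endpoint is attained by a separable two-qubit state.*

*Proof.* Pass to the interaction picture of $H_\parallel$. This changes neither $z$ nor $\|B\|$, and it preserves the off-diagonal form of the coupling. Purify the state as $|0\rangle|\xi_0\rangle+|1\rangle|\xi_1\rangle$. Then $z=2\|\xi_0\|^2-1$, and

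$$
|\dot z|=4\,|{\rm Im}\langle\xi_0|B|\xi_1\rangle|
\le4\|B\|\,\|\xi_0\|\,\|\xi_1\|=2\|B\|\sqrt{1-z^2}.
$$

Hence $|\frac{d}{dt}\arccos(\lambda z)|\le2\|B\|$ for $0<\lambda<1$. Integrating and letting $\lambda\to1$ gives $|\arccos z(t)-\alpha|\le2\theta$, which proves the bounds.

For attainment, write $\rho_S=\frac12(\psi_0+\psi_1)$ with pure states $\psi_i$ that both have height $s_z$ on the Bloch sphere. They are the ends of a horizontal chord with midpoint $\vec s$. Take

$$
\chi=\tfrac12\sum_i\psi_i\otimes|i\rangle\langle i|,\qquad
H=g\sum_i\hat n_i\cdot\vec\sigma\otimes|i\rangle\langle i|,
$$

where $\hat n_i$ is a horizontal unit vector normal to the meridian plane of $\psi_i$. Then $\|B\|=g$. With suitable signs, both $\psi_i$ rotate by $2gt$ toward the chosen pole. Choose $gt=\theta$, or a smaller value if the pole is reached earlier. ∎

The next lemma is a special case of binary quantum hypothesis testing [19], which we prove directly.

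**Lemma 2.** *Let $0\le M\le\mathbb I$ be a qubit operator with $M_{11}=\langle1|M|1\rangle\ge c^2$. Then*

$$
2\,{\rm Tr}(\rho_SM)\ge\min_{0\le x\le d}q(x),\qquad
q(x)=(1-s_z)c^2+(1+s_z)x^2-2s_\perp cx.\tag{6}
$$

*Equality holds for some $M=|v\rangle\langle v|$ with $|v\rangle=c|1\rangle+v_0|0\rangle$ and $|v_0|\le d$.*

*Proof.* Put $|v\rangle=cM|1\rangle/M_{11}$. For every vector $y$, the Cauchy–Schwarz inequality gives

$$
|\langle y|v\rangle|^2\le\frac{c^2}{M_{11}}\langle y|M|y\rangle\le\langle y|M|y\rangle .
$$

Thus $|v\rangle\langle v|\le M\le\mathbb I$. Since $\langle1|v\rangle=c$, the other component satisfies $|v_0|\le d$. Using $2|\langle0|\rho_S|1\rangle|=s_\perp$, we obtain

$$
2\,{\rm Tr}(\rho_SM)\ge2\langle v|\rho_S|v\rangle\ge q(|v_0|).
$$

For equality, take $M=|v\rangle\langle v|$, let $|v_0|$ minimize $q$, and choose the phase of $v_0$ so that the cross term equals $-2s_\perp c|v_0|$. ∎

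**Corollary 3 (Universal factorized envelope).** *Over all environments, all states $\rho_S\otimes\rho_E$, and all $\theta$-admissible evolutions, the set of values of $z(t)$ is exactly $[z_-,z_+]$, where*

$$
\boxed{\;z_\pm=\pm\left[1-\frac{c^2\,(1-|\vec s|^2)+\big[c\,s_\perp-d\,(1\pm s_z)\big]_+^2}{1\pm s_z}\right]\;}\tag{7}
$$

*In particular, $z_\pm=c^2s_z\pm d^2$ when $s_\perp=0$.*

*Proof.* Let $U$ be the propagator and set

$$
M={\rm Tr}_E\big[(\mathbb I\otimes\rho_E)\,U^\dagger(|1\rangle\langle1|\otimes\mathbb I)U\big].\tag{8}
$$

Then $0\le M\le\mathbb I$ and $z(t)=1-2\,{\rm Tr}(\rho_SM)$. Proposition 1, applied to the auxiliary state $|1\rangle\langle1|\otimes\rho_E$, gives $M_{11}\ge c^2$. Lemma 2 therefore yields $z(t)\le1-\min q$. Completing the square,

$$
q(x)=\frac{c^2(1-|\vec s|^2)+[(1+s_z)x-cs_\perp]^2}{1+s_z},
$$

and minimizing over $[0,d]$ gives $z_+$.

To attain it, take an environment qubit in the state $|e\rangle$, a second unit vector $|f\rangle$, and

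$$
H=\frac{\theta}{t}\big(i\,|1,e\rangle\langle0,f|-i\,|0,f\rangle\langle1,e|\big).\tag{9}
$$

This evolution is $\theta$-admissible. We have $U^\dagger|1,e\rangle=c|1,e\rangle+d|0,f\rangle$, while $|1,e^\perp\rangle$ is stationary. Hence $M=|v\rangle\langle v|$ with $|v\rangle=c|1\rangle+d\langle e|f\rangle|0\rangle$. The overlap $\langle e|f\rangle$ can be any point of the closed unit disk, so the equality case of Lemma 2 is realized.

Conjugation by $\sigma_x^S$ reverses $z$ and $s_z$ and preserves admissibility, which gives $z_-$. Scaling the extremal Hamiltonians continuously to zero produces all intermediate values. ∎

### Geometric interpretation

If $\tan\theta\le s_\perp/(1+s_z)$, the optimal $|f\rangle$ is parallel to $|e\rangle$. The environment acts as a classical field that rotates $\vec s$, and $z_+=s_z\cos2\theta+s_\perp\sin2\theta$.

For larger $\theta$, it is better to combine rotation with a transfer of polarization from the environment. At $s_\perp=0$ the optimum has $|f\rangle\perp|e\rangle$, which is the flip-flop term of the exchange interaction. This explains why Eqs. (1) and (7) agree in that case.

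A correlated state can move faster because its transverse polarization, conditioned on the environment, can reach $\sqrt{1-s_z^2}>s_\perp$.

## V. Witness of Initial Correlations

**Theorem 4 (Witness for unknown interactions).** *For every $|\vec s|<1$ and $0<\theta<\pi/2$, one has $\zeta_-<z_-$ and $z_+<\zeta_+$. Over all environments, all $\theta$-admissible evolutions, and all states in $\mathcal S(\rho_S)$ with $\mathcal W\le w$, where $0\le w\le1$, the set of values of $z(t)$ is exactly*

$$
\big[(1-w)z_-+w\zeta_-,\ (1-w)z_++w\zeta_+\big].\tag{10}
$$

*Consequently, a value $z(t)\notin[z_-,z_+]$ certifies initial correlations, with*

$$
\mathcal W(\rho_{SE})\ge\max\left\{\frac{z(t)-z_+}{\zeta_+-z_+},\ \frac{z_--z(t)}{z_--\zeta_-}\right\}.\tag{11}
$$

*No larger lower bound follows from $\vec s$, $\theta$, and this value.*

*Proof.* Rewrite $q$ and $\zeta_+$ as

$$
q(x)=\big(c\sqrt{1-s_z}-x\sqrt{1+s_z}\big)^2+2cx\Big(\sqrt{1-s_z^2}-s_\perp\Big),
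$$

$$
1-\zeta_+=\big[c\sqrt{1-s_z}-d\sqrt{1+s_z}\big]_+^2 .
$$

On $[0,d]$ the first term of $q$ is at least $1-\zeta_+$, with strict inequality at $x=0$. The second term is positive for $x>0$. Thus $1-z_+=\min q>1-\zeta_+$. The lower endpoints follow by symmetry.

In any decomposition (4) with nonzero weight, $\chi_{SE}$ has marginal $\rho_S$. The signal is linear in the state, so Corollary 3 and Proposition 1 bound it by the corresponding convex combination of endpoints. Taking the infimum over decompositions gives inclusion in (10).

For attainment, take the direct sum of the two extremal environments of Corollary 3 and Proposition 1. Use the direct sum of their Hamiltonians, and mix their initial states with weights $1-w$ and $w$. The norm of $B$ is the larger of the two norms, so the evolution is admissible and reaches the endpoint. Scaling the Hamiltonian fills the interval. Equation (11) and its optimality follow by solving for $w$. ∎

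**Corollary 5 (Detection efficiency).** *Let $s_\perp=0$, let the environment be finite dimensional, and let $H$ be time independent with $B$ not a multiple of $\mathbb I$. For any assumed bound $g\ge\|B\|$, almost every state in $\mathcal S(\rho_S)$ violates the envelope (7) at all sufficiently small $t>0$.*

*Proof.* Here $z_\pm=s_z+\mathcal O(t^2)$, so it suffices that $\dot z(0)\ne0$. This derivative is the expectation value of

$$
i[H,\sigma_z^S]=-2i\,|0\rangle\langle1|\otimes B+{\rm h.c.}
$$

The operator is not of the form $A\otimes\mathbb I$. Its expectation value is therefore a nonconstant affine function on $\mathcal S(\rho_S)$, and vanishes only on a hyperplane. ∎

## VI. Two-Sided Witness for Known Interactions

We now allow any finite dimensions $n=\dim\mathcal H_S\ge2$ and $m=\dim\mathcal H_E\ge2$, and put $D=nm$. The Hamiltonian is known and time independent, and $\rho_S$ is invertible.

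Fix any system observable $O$ that is not a multiple of the identity. Its signal $z(t)={\rm Tr}[\rho_{SE}O(t)]$, with $O(t)=U^\dagger(t)(O\otimes\mathbb I)U(t)$, is recorded on a window $[0,T]$.

A state in $\mathcal S(\rho_S)$ is *detected* if its signal differs from that of every $\rho_S\otimes\rho_E$. The test is *two-sided* if every correlated state is detected. Detection is equivalent to the violation of an envelope that combines several times.

**Proposition 6.** *There are times $t_1,\dots,t_L$, with $L\le D^2$, such that a state is detected if and only if, for some $f\in\mathbb R^L$,*

$$
\sum_lf_l\,z(t_l)>\lambda_{\max}\Big(\sum_lf_l\,{\rm Tr}_S[(\rho_S\otimes\mathbb I)O(t_l)]\Big).\tag{12}
$$

*Proof.* Choose the $O(t_l)$ to be a basis of the span of all $O(t)$ in the window. The values $z(t_l)$ then determine the signal. Product states give a compact convex subset of $\mathbb R^L$ whose support function is the right side of (12). The claim follows from the separating hyperplane theorem. ∎

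Let $H|a\rangle=E_a|a\rangle$. We call $H$ *resolving* if the gaps $E_a-E_b$ for $a\ne b$ are pairwise distinct and $O_{ab}\ne0$ for all $a\ne b$. For any Hermitian $X$,

$$
{\rm Tr}[XO(t)]=\sum_{a,b}X_{ba}O_{ab}\,e^{i(E_a-E_b)t}.\tag{13}
$$

Distinct exponentials are linearly independent on every interval. Hence, if $H$ is resolving and (13) vanishes on an interval, $X$ is diagonal in the energy basis.

**Lemma 7.**

*(a) Almost every $H$ is resolving.*

*(b) For $O=\sigma_z^S$ and every $N\ge1$, almost every central-spin Hamiltonian*

$$
H=\vec h\cdot\vec\sigma_S+\sum_{j=1}^N\big(\vec\sigma_S\cdot\mathsf J_j\vec\sigma_j+\vec k_j\cdot\vec\sigma_j\big),\qquad \mathsf J_j\in\mathbb R^{3\times3},\tag{14}
$$

*is resolving. The same holds in every larger real linear family, for example one that includes intrabath couplings.*

*(c) If $m\le n$, then for almost every $H$ the $D$ marginals ${\rm Tr}_E|a\rangle\langle a|$ are linearly independent.*

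The proofs are in Appendices A and B.

**Theorem 8 (Dimension threshold).**

*(a) If $m\le n$, then for almost every $H$ the single-observable test is two-sided for every invertible $\rho_S$.*

*(b) If $m>n$, then for every $H$ and every invertible $\rho_S$, some correlated state in $\mathcal S(\rho_S)$ has the same reduced state $\rho_S(t)$ as a product state at all times. No test is then two-sided, even with full system tomography.*

*Proof.* (a) Take $H$ as in Lemma 7(a) and (c). Suppose that $\rho_{SE}$ and $\rho_S\otimes\rho_E$ have the same signal, and let $X$ be their difference. By (13), $X=\sum_ax_a|a\rangle\langle a|$. Their marginals agree, so $\sum_ax_a{\rm Tr}_E|a\rangle\langle a|=0$. Linear independence gives $X=0$.

(b) It suffices to find a Hermitian $X$ that is not of the form $\rho_S\otimes Y$ and satisfies

$$
{\rm Tr}_E[U(t)XU^\dagger(t)]=0\quad\text{for all }t.\tag{15}
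$$

Indeed, for small $\epsilon>0$ the operator $\rho_S\otimes\mathbb I/m+\epsilon X$ is then a correlated state with the reduced dynamics of $\rho_S\otimes\mathbb I/m$.

The $nm$ marginals of an energy eigenbasis lie in a real space of dimension $n^2<nm$. There is therefore a nonzero Hermitian $X_0=\sum_ax_a|a\rangle\langle a|$ with ${\rm Tr}_EX_0=0$. It is stationary, so it satisfies (15). We are done unless $X_0=\rho_S\otimes Y$.

In that case $Y$ is nonzero and traceless, so the projector $\Pi$ onto its positive eigenspaces is neither $0$ nor $\mathbb I$. Since $\rho_S>0$, the projector onto the positive eigenspaces of $X_0$ is $\mathbb I\otimes\Pi$. This projector commutes with $H$ because $X_0$ does.

Choose unit vectors $u$ in the range of $\Pi$ and $u'$ in its kernel. Choose a Hermitian $A$ that is not a multiple of $\rho_S$, and set

$$
X=A\otimes\big(|u\rangle\langle u'|+|u'\rangle\langle u|\big).
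$$

This operator stays off-diagonal with respect to $\mathbb I\otimes\Pi$ during the evolution, so it satisfies (15). It is not of the form $\rho_S\otimes Y'$. ∎

For generic Hamiltonians, the obstruction in part (b) affects only a null set of states, and one pulse removes it.

**Theorem 9 (Environments of any finite size).** *Let $H$ be resolving.*

*(a) Almost every state in $\mathcal S(\rho_S)$ is detected.*

*(b) Let the evolution include the system pulse $R=e^{-i\phi O}$ at one fixed time $t_0\in(0,T)$. For all $\phi$ outside a discrete set, the test is two-sided. For $O=\sigma_z^S$, every $\phi$ with $\sin\phi\ne0$ works.*

*Proof.* (a) By (13), an undetected state equals $\rho_S\otimes\rho_E+X$ with $X$ diagonal and traceless. Such states lie in an affine space of dimension at most $(m^2-1)+(nm-1)$. This is less than $\dim\mathcal S(\rho_S)=n^2(m^2-1)$, because $(n^2-1)(m^2-1)>nm$.

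(b) For $a\ne b$, the matrix element $R_{ab}$ is entire in $\phi$, with derivative $-iO_{ab}\ne0$ at the origin. All these elements are therefore nonzero outside a discrete set. For $O=\sigma_z^S$ they equal $-i\sin\phi\,O_{ab}$.

Let $X$ be the difference of two states with the same signal. The signal before $t_0$ shows that $X$ is diagonal, with entries $x_a$, and hence stationary. The signal after $t_0$ shows that $X'=RXR^\dagger$ is diagonal, with entries $x'_a$.

The identity $X'R=RX$ reads $(x'_a-x_b)R_{ab}=0$, so $x'_a=x_b$ whenever $a\ne b$. Given $b$ and $b'$, we can choose $a$ different from both because $D\ge4$. Thus $x_b=x_{b'}$. Since $X$ is traceless, $X=0$. ∎

The pulse commutes with $O$, so the readout axis is unchanged, and only one initial preparation is used. Proposition 6 applies to the pulsed evolution with the same proof.

## VII. Examples: Exchange Dynamics without the Exchange Model

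We return to the three families of Refs. [9,11], built from $|\Psi\rangle=(|01\rangle+i|10\rangle)/\sqrt2$. Their signals under $H_{\rm ex}$ are taken from Ref. [11]. The analysis uses only $\|B\|\le2J$, so that $\theta=2Jt$.

### Example 1: The state $|\Psi\rangle$

Here $\vec s=0$ and $z=\sin2\theta$. This equals $\zeta_+$ for $\theta\le\pi/4$, so Eq. (11) certifies $\mathcal W=1$. At $t=\pi/(8J)$ the signal is $1$, which violates the envelope for any assumed bound $2J\le g<4J$.

### Example 2: Admixture of a product state

For $p|01\rangle\langle01|+(1-p)|\Psi\rangle\langle\Psi|$, one has $\vec s=(0,0,p)$ and $z=p\cos2\theta+(1-p)\sin2\theta$. Hence

$$
z-z_+=d\,[\,2(1-p)c-(1+p)d\,].
$$

Every $p<1$ is certified when $\tan\theta<2(1-p)/(1+p)$.

### Example 3: Admixture of white noise

For $p\,\mathbb I/4+(1-p)|\Psi\rangle\langle\Psi|$, one has $\vec s=0$ and $z=(1-p)\sin2\theta$. For $\theta\le\pi/4$, Eq. (11) gives

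$$
\mathcal W\ge\frac{2(1-p)-\tan\theta}{2-\tan\theta}.
$$

The bound tends to $1-p$ as $\theta\to0$, while the defining mixture shows that $\mathcal W\le1-p$. The witness thus recovers the exact weight in this limit.

### States missed by the exchange interaction

Extending the product-state signal of Ref. [11] by linearity gives, for every two-qubit state,

$$
z(t)=c^2s_z+d^2e_z-cd\,\kappa,\qquad
e_z=\langle\sigma_z^E\rangle,\quad
\kappa=\langle\sigma_x^S\sigma_y^E-\sigma_y^S\sigma_x^E\rangle .
$$

Product states have $\kappa=s_xe_y-s_ye_x$. The signal therefore has a product explanation exactly when $|\kappa|\le s_\perp\sqrt{1-e_z^2}$.

For $s_\perp=0$, the detected states are those with $\dot z(0)=-2J\kappa\ne0$. The universal envelope detects all of them, so dropping the model loses no states.

For $s_\perp\ne0$, the undetected states include a neighborhood of $\rho_S\otimes\mathbb I/2$, and the efficiency of Eq. (1) is strictly below one. By Theorem 8(a), almost every known perturbation of $H_{\rm ex}$ leaves no correlated state undetected.

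## VIII. Extension to a Dissipative Infinite-Bath Model

The bosonic example in Ref. [11] assumes pure dephasing with a known decoherence function. We consider instead

$$
H=\frac{\omega_0}2\sigma_z+H_E+\sigma_x\sum_k\big(g_kb_k^\dagger+g_k^*b_k\big),\qquad
H_E=\sum_k\omega_kb_k^\dagger b_k .
$$

Assume $\omega_k>0$, $0<G^2=\sum_k|g_k|^2<\infty$, and $\sum_k|g_k|^2/\omega_k<\infty$. The coupling is then infinitesimally bounded relative to $H_\parallel=\omega_0\sigma_z/2+H_E$. By the Kato–Rellich theorem, $H$ is self-adjoint on the domain of $H_\parallel$. Although $\|B\|=\infty$, an occupation bound can replace Eq. (3).

**Proposition 10.** *Suppose that ${\rm Tr}(\rho_EH_E^2)<\infty$, and that ${\rm Tr}(\rho_Ea^\dagger a)\le\bar n$ for every mode $a=\sum_ku_kb_k$ with $\sum_k|u_k|^2=1$. Then the signal of $\rho_S\otimes\rho_E$ lies in the envelope (7) with*

$$
\theta=G\big(\sqrt{\bar n}+\sqrt{\bar n+1}\big)\,t,
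$$

*as long as $\theta<\pi/2$.*

*Proof.* We compare the true and free evolutions, following the idea of Pfeifer's inequality [20]. Let $\varphi$ purify $\rho_E$, and put

$$
\Phi_0=|1\rangle\otimes\varphi,\qquad
\Phi(t')=e^{iHt'}e^{-iH_\parallel t'}\Phi_0 .
$$

The vector $\Phi_0$ lies in the common domain, so this curve is continuously differentiable. With $a_{t'}=G^{-1}\sum_kg_k^*e^{-i\omega_kt'}b_k$, its speed is

$$
\|\dot\Phi(t')\|=G\,\|(a_{t'}+a_{t'}^\dagger)\varphi\|\le G\big(\sqrt{\bar n}+\sqrt{\bar n+1}\big).
$$

The curve lies on the unit sphere and has length at most $\theta$. Therefore

$$
{\rm Re}\,\langle e^{-iHt}\Phi_0|e^{-iH_\parallel t}\Phi_0\rangle={\rm Re}\,\langle\Phi_0|\Phi(t)\rangle\ge c .
$$

In the freely evolved vector the qubit remains in $|1\rangle$. The operator (8) thus satisfies $M_{11}\ge c^2$, and Lemma 2 gives $z(t)\le z_+$. Starting from $|0\rangle$ gives the lower bound. ∎

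The bath state need not be thermal, Gaussian, or stationary. To see that violations occur, take coherent states $|{\pm\beta}\rangle$ of one mode $k$, with $g_k^*\beta>0$ and $|\beta|^2=\bar n$. Mix the two states $|\sigma_y=\pm1\rangle\otimes|{\pm\beta}\rangle$ equally. Then $\vec s=0$ and $\dot z(0)=4|g_k|\sqrt{\bar n}$, whereas the envelope opens quadratically in $t$.

## IX. Performance Analysis

### A. Resource requirements

Each test below uses one preparation, one calibration, and one monitored observable.

| Test | Prior knowledge | Environment | Conclusion |
|---|---|---|---|
| Ref. [11], Eq. (1) | $H=H_{\rm ex}$ | One qubit | One-sided |
| Theorem 4 | Spin-flip bound | Arbitrary | One-sided, optimal bound on $\mathcal W$ |
| Theorem 8(a) | $H$ (generic) | $m\le n$ | Two-sided |
| Theorem 9(b) | $H$ (resolving) | Any finite $m$ | Two-sided with one pulse |

### B. Measurement uncertainty

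Overestimating $\theta$ only widens the envelope. A calibration error of at most $\Delta s$ in the Bloch vector moves $z_\pm$ by at most $\Delta s$, because $z=1-2\,{\rm Tr}(\rho_SM)$ with $0\le M\le\mathbb I$.

Suppose that $K$ independent shots are taken at a time fixed in advance. Reject the null hypothesis when their mean lies outside the envelope by more than

$$
\Delta s+\sqrt{2\ln(2/\delta)/K}.
$$

By Hoeffding's inequality, the probability of a false certification is at most $\delta$, whatever the size of the environment.

### C. Scope and limitations

Some rate bound is necessary for the witness of Theorem 4, since Eq. (7) tends to $[-1,1]$ as $\theta\to\pi/2$. For $s_\perp\ne0$ the universal envelope can be wider than Eq. (1), and Corollary 3 shows that this is unavoidable. The witness cannot certify entanglement, because the extremal states of Proposition 1 are separable.

Theorems 8 and 9 concern exact expectation values and an exactly known Hamiltonian. We have not bounded the number of shots they require, which may grow rapidly with the environment dimension or near symmetric Hamiltonians.

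## X. Conclusion

A bound on the spin-flip rate is enough to certify and quantify the initial correlations of a qubit from one expectation value. The resulting envelope is exact over all environments. For calibrations diagonal in the measurement basis, it detects every state that the exchange witness detects.

When the Hamiltonian is known, one observable can also establish the absence of correlations. Without control, this is possible precisely when the environment is no larger than the system. With one pulse, it is generically possible for every finite environment.

## Appendix A: Resolving Hamiltonians

We use the standard principle that a polynomial rank condition holds generically once it holds at one point (see, e.g., Ref. [16]).

Decompose $O\otimes\mathbb I=\sum_\omega O_\omega$ by Bohr frequency. Its nested commutators with $H$ are ${\rm ad}_H^kO=\sum_\omega\omega^kO_\omega$. By the Vandermonde determinant, those with $1\le k\le D^2-D$ are independent exactly when $D^2-D$ distinct nonzero frequencies have $O_\omega\ne0$. This is the resolving condition.

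Their Gram determinant is a polynomial in $H$. One resolving member of a real linear family therefore shows that almost every member is resolving.

*Proof of Lemma 7(a).* Take $H=Q\,{\rm diag}(2,4,\dots,2^D)\,Q^\dagger$, whose gaps are distinct. Each off-diagonal entry of $Q^\dagger(O\otimes\mathbb I)Q$ is real analytic on the connected group $U(D)$. None vanishes identically, since $O$ is not a multiple of the identity. All are therefore nonzero for almost every $Q$. ∎

*Proof of Lemma 7(b).* The family (14) contains

$$
H_\epsilon=h\sigma_x^S+|+\rangle\langle+|\otimes A+|-\rangle\langle-|\otimes A'+\epsilon\sigma_z^S,
$$

where $|\pm\rangle$ are the eigenvectors of $\sigma_x^S$ and

$$
A=\sum_j2^j\sigma_z^{(j)},\qquad A'=\sum_j2^{N+j}\sigma_x^{(j)}.
$$

Let $a_\mu$ and $a'_\nu$ be the eigenvalues of $A$ and $A'$. Their eigenvectors have overlaps $u_{\mu\nu}=\pm2^{-N/2}$. All $4^N$ differences $a_\mu-a'_\nu$ are distinct. The functions

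$$
r_{\mu\nu}(h)=\frac1{2h+a_\mu-a'_\nu}
$$

thus have distinct poles and are linearly independent. For large $h$, the spectrum of $H_0$ is simple, so nondegenerate perturbation theory in $\epsilon$ applies.

*Gaps.* The second-order energy coefficients are $2^{-N}\sum_\nu r_{\mu\nu}$ for the level $(+,\mu)$ and $-2^{-N}\sum_\mu r_{\mu\nu}$ for the level $(-,\nu)$.

The difference of the gaps of two distinct ordered pairs has the form $\sum_a\lambda_aE_a$, where $\lambda\ne0$ and $\sum_a\lambda_a=0$. Its $\epsilon^2$ coefficient is

$$
2^{-N}\sum_{\mu,\nu}(\lambda_{+\mu}-\lambda_{-\nu})\,r_{\mu\nu}(h).
$$

This vanishes identically only if all $\lambda_a$ are equal, which is impossible.

*Matrix elements.* Between the perturbed levels $(+,\mu)$ and $(-,\nu)$, the element of $\sigma_z^S$ is $u_{\mu\nu}+\mathcal O(\epsilon)$. Between $(+,\mu)$ and $(+,\mu')$ with $\mu\ne\mu'$, it is

$$
\epsilon\sum_\nu u_{\mu\nu}u_{\mu'\nu}\,(r_{\mu\nu}+r_{\mu'\nu})+\mathcal O(\epsilon^2).
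$$

The coefficient is a nonzero rational function of $h$. Between $(-,\nu)$ and $(-,\nu')$, the first-order coefficient is $-\sum_\mu u_{\mu\nu}u_{\mu\nu'}(r_{\mu\nu}+r_{\mu\nu'})$, which is also nonzero.

Choose a large $h$ that avoids the finitely many zeros of these coefficients. Every gap difference and every off-diagonal element is then a nonzero analytic function of $\epsilon$. Hence $H_\epsilon$ is resolving for all sufficiently small $\epsilon\ne0$. ∎

## Appendix B: A Basis with Independent Marginals

*Proof of Lemma 7(c).* Consider the operators ${\rm Tr}_EH^k=\sum_aE_a^k\,{\rm Tr}_E|a\rangle\langle a|$ for $0\le k<D$. They are independent exactly when the spectrum is simple and the marginals are independent. This is again a polynomial condition, so it suffices to construct one orthonormal basis with independent marginals.

Label the system by $\mathbb Z_n$ and the environment by $0,\dots,m-1$. Put $\gamma=e^{2\pi i/n}$ and choose a unitary $u^{(r)}\in U(m)$ for each $r\in\mathbb Z_n$. The vectors

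$$
|\psi_{kb}\rangle=\frac1{\sqrt n}\sum_{r,j}\gamma^{kr}u^{(r)}_{jb}\,|r+j\rangle|j\rangle,\qquad k\in\mathbb Z_n,\quad0\le b<m,
$$

form an orthonormal basis. The Fourier transforms of their marginals are

$$
\sum_k\gamma^{-kl}\,{\rm Tr}_E|\psi_{kb}\rangle\langle\psi_{kb}|=\sum_{y\in\mathbb Z_n}C^{(l)}_{yb}\,|y+l\rangle\langle y|,
\qquad
C^{(l)}_{yb}=\sum_ju^{(y-j+l)}_{jb}\,\overline{u^{(y-j)}_{jb}} .
$$

Different values of $l$ occupy different cyclic diagonals. It therefore suffices that each $n\times m$ matrix $C^{(l)}$ have rank $m$.

The minors are real analytic on the connected manifold $U(m)^n$. If full rank is possible for each $l$ separately, it holds for all $l$ at almost every point.

*Case $l=0$.* Let $u^{(0)}$ be the Fourier matrix and let all other $u^{(r)}$ be the identity. For $0\le y<m\le n$,

$$
C^{(0)}_{yb}=1+\frac1m-\delta_{yb}.
$$

This $m\times m$ block has eigenvalues $m$ and $-1$, so it is invertible.

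*Case $l\ne0$.* Take $u^{(r)}_{jb}=\delta_{jb}\,e^{i\vartheta_{r+b,b}}$ with free phases $\vartheta_{y,b}$. Then

$$
C^{(l)}_{yb}=e^{i(\vartheta_{y+l,b}-\vartheta_{y,b})}.
$$

The $n$ entries of a column are distinct characters of its phase torus, so they are linearly independent functions. The possible columns therefore span $\mathbb C^n$. Different columns have independent phases, and we can choose $m\le n$ linearly independent ones. ∎
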